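\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\title{Irregular ends of constant mean curvature surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\off}{\mathrm{off}}
\newcommand{\cmc}{{\sc cmc}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Per}{Per}

\begin{document}

\begin{abstract}
We study the geometry at infinity of the constant mean curvature ends that the loop group representation produces at irregular singularities, for two standard classes of potentials. We prove that
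(i) all these ends are complete,
(ii) the positive genus surfaces of Kilian, Kobayashi, Rossman and Schmitt are properly immersed, but are not asymptotic to Smyth surfaces, and
(iii) every compact Riemann surface with one or more punctures is the conformal type of a properly immersed constant mean curvature surface with bounded curvature and meromorphic Hopf differential.
\end{abstract}

\maketitle

\section{Introduction}

A properly embedded nonminimal constant mean curvature (\cmc) surface of finite topology cannot have just one end, by a theorem of Meeks \cite{Mee}, and Korevaar, Kusner and Solomon \cite{KKS} proved that each of its ends converges to a Delaunay surface. Immersed surfaces can have a second kind of end, at which the Hopf differential has a pole of order $m\ge3$. The prototypes are the planes of Smyth \cite{Smy}, which spread out into $m-2$ legs. Their metrics are rotationally symmetric and are governed by a Painlev\'e equation. This made possible the proof of their properness by Timmreck, Pinkall and Ferus \cite{TPF} and their analysis by Bobenko and Its \cite{BI}.

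The representation of Dorfmeister, Pedit and Wu \cite{DPW} produces such ends in abundance. One chooses a holomorphic potential $\xi$, depending on a spectral parameter $\lambda$, on a Riemann surface $\Sigma$, solves
\begin{equation}\label{eq:ode}
d\Phi=\Phi\,\xi ,
\end{equation}
and obtains the surface from the unitary factor of $\Phi$. The surface is defined on $\Sigma$ when every monodromy $M$ of $\Phi$ satisfies
\begin{equation}\label{eq:closing}
M|_{\bbS^1}\in \mathrm{SU}_2,\qquad M|_{\lambda=1}=\pm\Id,\qquad \partial_\lambda M|_{\lambda=1}=0 .
\end{equation}
At regular singularities of \eqref{eq:ode} there is a well developed theory of Delaunay ends \cite{KRS,Rau}. At irregular singularities there are many examples \cite{KMS,KS}, but the unitary factor is not explicit. As far as we know, completeness and properness have been proved there only for ends with an internal symmetry or an explicit description.

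Kilian, Kobayashi, Rossman and Schmitt \cite{KKRS} constructed one-ended surfaces of every positive genus, and two-ended tori, all with irregular ends. They closed with two problems. The second, on Delaunay ends in positive genus, was solved by Traizet \cite{Tra2}. The first asks whether their surfaces are complete and properly immersed, how the ends behave, and whether the one-ended examples are asymptotic to Smyth surfaces.

Our purpose is to solve this problem as part of a general theory. We treat two classes of irregular ends (Definition \ref{def:end}). Type I includes all polynomial normalised potentials, in particular those of Smyth surfaces. Type II includes the potentials of \cite{KKRS}. With $\zeta=s+i\eta$ a flat coordinate of the Hopf differential, we prove the following.
\begin{enumerate}
\item Every end of either type is complete. Its metric is asymptotic to $|d\zeta|^2$, and it is locally asymptotic to cylinders (Theorem \ref{thm:complete}).
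\item The legs of an end of type I point along the asymptotic values of \eqref{eq:ode}. The end is proper unless two consecutive legs are opposite (Theorem \ref{thm:I}).
\item Every end of type II is proper. All its legs point in one direction, and the height in that direction grows at least like $|s|+\sqrt{|\eta|}$ (Theorem \ref{thm:II}). So the surfaces of \cite{KKRS} are complete and proper, and are not asymptotic to Smyth surfaces (Corollary \ref{cor:KKRS}).
\item Every compact Riemann surface, punctured at any nonempty finite set, has a proper conformal \cmc\ immersion of bounded curvature into a half-space, with all ends of type II (Theorem \ref{thm:exist}).
\end{enumerate}
We do not decide properness for ends of type I with opposite consecutive legs. It can fail there.

We never compute the unitary factor. Instead we bound the metric and the position of the surface by inequalities of Szeg\H{o} and Julia--Carath\'eodory type (see \cite{Gar} for the scalar versions), applied to elements of the subspace that $\Phi$ determines in the Grassmannian model \cite{PS}. Good elements are obtained by evaluating $\Phi$ along holomorphic discs in the surface. The orthogonalisation in Section \ref{sec:complete} is modelled on the triangular factorisations of Deift and Zhou \cite{DZ}. The solution of the monodromy problem in Section \ref{sec:exist} follows Traizet \cite{Tra1}.

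\section{Preliminary results}

We write $\off[a,b]=\bigl(\begin{smallmatrix}0&a\\ b&0\end{smallmatrix}\bigr)$, and denote the open unit disc by $\bbD$ and the upper half-plane by $\bbH$. The Hermitian product on $\bbC^2$ is linear in its first argument. Holomorphic on a closed set means holomorphic near it. We identify $\bbR^3$ with the trace-free Hermitian $2\times2$ matrices, with the operator norm. A unit vector $v\in\bbC^2$ gives the point $[v]=2vv^*-\Id$ of $\bbS^2$, and $x\cdot[v]=\langle xv,v\rangle$ for $x\in\bbR^3$. This identifies $\bbC P^1$ with $\bbS^2$, orthogonal lines becoming antipodal points.

A \emph{potential} is an $\mathfrak{sl}_2(\bbC)$-valued holomorphic $1$-form $\xi$ such that $\lambda\xi$ is holomorphic in $\lambda\in\overline\bbD$, and is nilpotent and nowhere zero at $\lambda=0$. Let $\Phi$ solve \eqref{eq:ode} on the universal cover, with an initial value in $\mathrm{SL}_2(\bbC)$ that is holomorphic in $\lambda\in\bbS^1$. The Iwasawa decomposition \cite{PS} is $\Phi=FB$. Here $F$ is holomorphic and unitary on $\bbS^1$, $B$ is holomorphic on $\overline\bbD$, and $B|_{\lambda=0}$ is upper triangular with diagonal entries $\rho,\rho^{-1}>0$. Then
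\begin{equation}\label{eq:sym}
f=-\,(\partial_\lambda F)F^{-1}\big|_{\lambda=1}
\end{equation}
is a conformal immersion with mean curvature $2$; see \cite{DPW,SKKR}. We assume \eqref{eq:closing}, so that $f$ is defined on $\Sigma$. A \emph{gauge} replaces $\Phi$ by $\Phi G$, where $G$ is $\mathrm{SL}_2(\bbC)$-valued and holomorphic in the point and in $\lambda\in\overline\bbD$. It does not change $f$.

\begin{definition}\label{def:end}
A puncture of $\Sigma$ is an \emph{irregular end} if near it, after a gauge,
\[
\xi=\off[\,t\,\omega,\ \beta\,],\qquad
t=\begin{cases}\lambda^{-1}&\text{(type I)},\\ \lambda^{-1}(1-\lambda)^2&\text{(type II)},\end{cases}
\]
where $\omega\beta$ has a pole of order $m\ge3$. Each of $\omega,\beta$ is required to have the form $z^lh(z,\lambda)\,dz$, with $z$ a coordinate centred at the puncture, $l$ an integer, and $h$ holomorphic and nowhere zero on $\{0\}\times\overline\bbD$. We write $d+1$ for the order of the pole of $\beta$.
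\end{definition}

In this gauge the Hopf differential is a constant multiple of $Q=\omega\beta|_{\lambda=0}$. If $Q=d\zeta^2$ and $\zeta=s+i\eta$, then the induced metric is $e^{2u}|d\zeta|^2$, where
\begin{equation}\label{eq:gauss}
e^u=\rho^2\,|\omega/d\zeta|_{\lambda=0},\qquad \Delta u+8\sinh 2u=0 .
\end{equation}
The principal curvatures along the $s$-lines and the $\eta$-lines are $2(1-e^{-2u})$ and $2(1+e^{-2u})$.

Let $N^+$ be the Smirnov class of $\bbD$ \cite{Gar}. It is an algebra containing $H^2$ and all holomorphic functions bounded by a power of $|1-\lambda|^{-1}$. A \emph{test function} at a point $z$ is a map $w=\Phi(z,\cdot)\,q$ with $0\neq q\in(N^+)^2$. It is defined in $\bbD$ near $\bbS^1$, and almost everywhere on $\bbS^1$. Since $F^{-1}w=Bq$ lies in $(N^+)^2$ and $F$ is unitary on $\bbS^1$,
\begin{equation}\label{eq:poisson}
\log|Bq|\le\calP[\log|w|]\quad\text{on }\bbD,
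\end{equation}
where $\calP$ is the Poisson integral.

Our first lemma turns \eqref{eq:poisson} into a lower bound for the position. Given $\tau>0$, we magnify near $\lambda=1$ by the conformal map
\begin{equation}\label{eq:scale}
\bbH\to\bbD,\qquad \vartheta\mapsto\lambda=\frac{2\tau+i\vartheta}{2\tau-i\vartheta}.
\end{equation}
If $\lambda=e^{i\theta}$, then $\theta=\vartheta/\tau+O(\tau^{-3})$ for bounded $\vartheta$, and $\tau|\theta|\le|\vartheta|$ for real $\vartheta$ and $|\theta|\le\pi$. Put $D_a=\{\vartheta\in\bbH:|\vartheta|<a\}$.

\begin{lemma}\label{lem:height}
Let $w_n$ be test functions at points $z_n$, let $\tau_n\to\infty$, and let $W_n(\vartheta)$ be $w_n$ in the variable \eqref{eq:scale} with $\tau=\tau_n$. Suppose that, with $C$ independent of $n$,
\begin{enumerate}
\item[(a)] $W_n\to W$ uniformly on bounded subsets of $\bbH$, where $W$ is entire and $|W(0)|=1$;
\item[(b)] $|W_n(\vartheta)|\le C(1+|\vartheta|)^C$ for almost all real $\vartheta$;
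\item[(c)] $|\det(v_n,W_n(\vartheta))|\le C|\vartheta|$ on $D_1$, for some unit vectors $v_n\to W(0)$.
\end{enumerate}
Then $\liminf\tau_n^{-1}f(z_n)\cdot[v_n]\ge J(W)$, where
\[
J(W)=-\im\langle W'(0),W(0)\rangle-\frac1\pi\,\mathrm{p.v.}\!\int_\bbR\frac{\log|W(\vartheta)|}{\vartheta^2}\,d\vartheta .
\]
\end{lemma}

\begin{proof}
Put $g_n=\langle W_n,v_n\rangle$, and choose $a\in(0,1)$ with $|g_n|\ge\frac12$ on $D_a$ for large $n$. Fix $K>0$. Define $\varphi_n$ on $\bbR$ to be $\log|g_n|$ on $(-a,a)$ and $\max(\log|W_n|,-K)$ elsewhere. Define $\varphi^\perp_n$ to be $\log|W_n|-\log|g_n|$ on $(-a,a)$ and $0$ elsewhere. By (c), $0\le\varphi^\perp_n\le C'\vartheta^2$.

Fix $n$ and let $\vartheta=iy$ with $y\downarrow0$. By \eqref{eq:sym},
\[
F^{-1}=F^{-1}|_{\lambda=1}\bigl(\Id-y\,\tau_n^{-1}f(z_n)+O(y^2)\bigr),
\]
and by (c) the line through $W_n(iy)$ tends to the line through $v_n$. So \eqref{eq:poisson} gives
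\[
y\,\tau_n^{-1}f(z_n)\cdot[v_n]+o(y)\ \ge\ \log|W_n(iy)|-\calP[\log|W_n|](iy)\ \ge\ h_n(iy)-\calP[\varphi_n^\perp](iy),
\]
where $h_n=\log|g_n|-\calP[\varphi_n]$. The function $h_n$ is bounded and harmonic on $D_a$ and vanishes on $(-a,a)$, so it extends by reflection. Hence
\[
\tau_n^{-1}f(z_n)\cdot[v_n]\ \ge\ \partial_yh_n(0)-\frac1\pi\int\varphi_n^\perp\,\vartheta^{-2}\,d\vartheta .
\]
Define $g,\varphi,\varphi^\perp,h$ in the same way from $W$ and $W(0)$. By (a), (b) and dominated convergence, $h_n\to h$ boundedly on $D_a$, so $\partial_yh_n(0)\to\partial_yh(0)$. The integrals also converge. As $\varphi$ is smooth near $0$ and $\varphi(0)=0$, we have $\partial_yh(0)=-\im g'(0)-\frac1\pi\,\mathrm{p.v.}\int\varphi\,\vartheta^{-2}\,d\vartheta$. Now let $K\to\infty$.
\end{proof}

Next we put an irregular end in normal form. Let $x$ be a coordinate tending to $\infty$ at the puncture. For each $\lambda\in\overline\bbD$, termwise integration of $\sqrt{\omega\beta}$ gives a function
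\[
\zeta=c(\lambda)\,x^{(m-2)/2}\bigl(1+O(|x|^{-1/2})\bigr),\qquad c(\lambda)\ne0,
\]
on the universal cover of a punctured disc. On any sector of finite opening it can be inverted for large $|\zeta|$, holomorphically in $\lambda$. Let $z(\zeta,\lambda)$ be the inverse. Points of the surface will always be labelled by their coordinate $\zeta=s+i\eta$ for $\lambda=0$, and we write $r=|\zeta|$. The rays $\arg\zeta\in\pi\mathbb Z$ are the \emph{legs}, and one turn around the puncture passes $m-2$ of them.

The end is covered by finitely many half-planes between consecutive legs. Since $\zeta$ may be replaced by $-\zeta$, it suffices to prove all estimates for $0\le\arg\zeta\le\pi$. Fix $R\ge1$ so large that $z(\zeta,\lambda)$ is defined on a larger sector than
\[
S=\{|\zeta|\ge R,\ -\pi\le\arg\zeta\le2\pi\}.
\]
On $S$ we have, for some $\delta>0$ and some nowhere zero $p_0$,
\begin{equation}\label{eq:p}
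p:=\beta/d\zeta=p_0(\lambda)\,\zeta^{2\nu-1}\bigl(1+O(|\zeta|^{-\delta})\bigr),\qquad \nu=\frac{d}{m-2},
\end{equation}
and the Cauchy estimates allow us to differentiate this. Let $Y_1,Y_2$ be the columns of $\Phi(z(\zeta,\lambda),\lambda)$. Put $U_1=p^{-1/2}Y_1$, $U_2=p^{1/2}Y_2$ and $b=p'/2p$, where $'=\partial_\zeta$. Then
\begin{equation}\label{eq:system}
Y_1'=pY_2,\quad Y_2'=tY_1/p,\qquad U_1'=U_2-bU_1,\quad U_2'=tU_1+bU_2 .
\end{equation}
Thus each $U_i$ solves an equation $U''=(t+V)U$ with $V=b^2\mp b'=O(|\zeta|^{-2})$. Write $\lambda=\mu^2$ and $t=\kappa^2$, where $\kappa=\mu^{-1}$ in type I and $\kappa=\mu^{-1}-\mu$ in type II.

In the next two lemmas $\lambda$ lies in a thin closed annulus around $\bbS^1$, $\kappa\ne0$, and $\zeta\in S$ satisfies $|\re\kappa\zeta|\le A$. The constants may depend on $A$. For large $|\zeta|$ these points $\zeta$ form half-strips.

\begin{lemma}\label{lem:ode}
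We have $|U_1|+|U_2|\le C|\kappa|^{-C}$. As $\zeta\to\infty$ in one of the half-strips,
\begin{equation}\label{eq:jost}
\begin{aligned}
U_1&=y_+e^{\kappa\zeta}+y_-e^{-\kappa\zeta}+o(1),\\
U_2&=\kappa\,(y_+e^{\kappa\zeta}-y_-e^{-\kappa\zeta})+o(1),
\end{aligned}
\end{equation}
locally uniformly in $\lambda$. The vectors $y_\pm$ depend on the half-strip, are continuous in $\mu$, and satisfy $2\kappa\det(y_-,y_+)=1$.
\end{lemma}

\begin{proof}
For a solution of $U''=(\kappa^2+V)U$, define $c_\pm$ by $U=c_+e^{\kappa\zeta}+c_-e^{-\kappa\zeta}$ and $U'=\kappa(c_+e^{\kappa\zeta}-c_-e^{-\kappa\zeta})$. Then $c_\pm'=\pm Ve^{\mp\kappa\zeta}U/2\kappa$. So $c=(c_+,c_-)$ satisfies
\begin{equation}\label{eq:varpar}
|c'|\le C\,|c|\big/|\kappa\zeta^2| .
\end{equation}
Follow the ray from the origin through $\zeta$, starting at modulus $R$. The condition $|\re\kappa\zeta|\le A$ holds along it. While $|\kappa\zeta|\le1$, the pair $(U_1/\zeta,U_2)$ solves a linear system with coefficients $O(1/|\zeta|)$, and so grows at most like a power of $|\zeta|\le1/|\kappa|$. After that, \eqref{eq:varpar} bounds $c$ by a constant times its starting value. This proves the bound.

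Integrating \eqref{eq:varpar} for $U_1$ along and across a half-strip shows that $c_\pm$ have limits $y_\pm$, locally uniformly in $\lambda$. This gives \eqref{eq:jost}. The last identity follows from $\det(U_1,U_2)=1$.
\end{proof}

In type II we need more as $\lambda\to1$. Since $t(1)=0$, the vector $v_0=Y_2|_{\lambda=1}$ is constant. For $\nu>0$ let
\[
j(X)=\Gamma(\nu)\,(X/2)^{1-\nu}J_{\nu-1}(X).
\]
This is the even entire solution of $j''+(2\nu-1)j'/X+j=0$ with $j(0)=1$. It has only real zeros. As $X\to+\infty$ in a horizontal strip,
\begin{equation}\label{eq:bessel}
j(X)=c_0X^{1/2-\nu}\bigl(\cos(X-\phi_0)+O(1/X)\bigr),
\end{equation}
with real constants $c_0\neq0$ and $\phi_0$, and this may be differentiated \cite{Wat}.

\begin{lemma}\label{lem:bessel}
Consider an end of type II with $\nu>0$. Put $k=i\kappa$, $X=k\zeta$, $\mathcal E=(1+|X|)^{1/2-\nu}$ and $\gamma=\min(1,2\nu)$. Then, uniformly in $\zeta$,
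\begin{enumerate}
\item $Y_2$ and $Y_2'/k$ are $O(\mathcal E)$;
\item $\det(v_0,Y_2)$ and $\det(v_0,Y_2'/k)$ are $O(|k|^\gamma\mathcal E)$;
\item $Y_2=j(X)v_0+o(\mathcal E)$ and $Y_2'/k=j'(X)v_0+o(\mathcal E)$ as $k\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Integrate along the ray from the point $\zeta_0$ of modulus $R$:
\[
Y_1=Y_1(\zeta_0)+\int_{\zeta_0}^\zeta pY_2,\qquad Y_2=Y_2(\zeta_0)-k^2\int_{\zeta_0}^\zeta Y_1/p .
\]
Here $Y_1(\zeta_0)=O(1)$ and $Y_2(\zeta_0)=v_0+O(k)$. Fix $L\ge1$ and consider first $|X|\le L$. By \eqref{eq:p}, both $k/p$ and $k^2\int1/p$ are $O(|k|^\gamma)$ there. Using $X$ as the variable, with $X_0=k\zeta_0$, we get
\[
\frac{Y_2'}{k}(X)=O(|k|^\gamma)-\int_{X_0}^X\frac{p(X_1/k)}{p(X/k)}\,Y_2(X_1)\,dX_1,\qquad Y_2(X_0)=v_0+O(k).
\]
The kernel is dominated by $C|X_1/X|^{2\nu-1}$, which is integrable at $0$, and it tends to $(X_1/X)^{2\nu-1}$ as $k\to0$. The limiting equation is the one defining $j(X)v_0$. Gronwall's inequality, applied to $Y_2$ and to $\det(v_0,Y_2)$, now gives all three statements for $|X|\le L$.

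For $|X|\ge L$, apply \eqref{eq:varpar} to the constant multiple $\widetilde U=k^{\nu-1/2}p_0^{-1/2}U_2$ of $U_2$. Its coefficients $c_\pm$ change along the rest of the ray by a relative amount $O(1/L)$. By \eqref{eq:p}, $\widetilde U=X^{\nu-1/2}Y_2\,(1+O(|\zeta|^{-\delta}))$. So $L=1$ gives (1) and (2). The function $X^{\nu-1/2}j(X)$ solves an equation of the same kind and has bounded coefficients $c_\pm$. Letting first $k\to0$ and then $L\to\infty$ gives (3).
\end{proof}

Solutions of \eqref{eq:system} are in general exponentially large in $\zeta$. We avoid this by moving $\zeta$ with $\lambda$. For a point $\zeta$ with $0\le\arg\zeta\le\pi$ and $r>R$, define a disc $Z:\bbD\to S$ with $Z(0)=\zeta$, and a point $\zeta_1$, by
\begin{equation}\label{eq:disc}
\begin{aligned}
\text{type I:}\quad&Z=\zeta-(1-R/r)\,\bar\zeta\lambda,&&\zeta_1=\zeta,\\
\text{type II:}\quad&Z=\zeta+2i\eta_1\lambda/(1-\lambda),&&\zeta_1=s+i\eta_1,
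\end{aligned}
\end{equation}
where $\eta_1=\max(\eta-R,0)$. The first disc is round. The second is the half-plane $\im Z>R$ if $\eta>R$, and is constant otherwise. In both cases
\begin{equation}\label{eq:phase}
\kappa Z=\zeta_1\mu^{-1}-\bar\zeta_1\mu+\varrho ,
\end{equation}
with $\varrho=R\bar\zeta\mu/r$ in type I and $\varrho=i(\eta-\eta_1)\kappa$ in type II. In particular $|\re\kappa Z|\le2R$ on $\bbS^1$.

\begin{lemma}\label{lem:disc}
For every nonzero $(q_1,q_2)\in(N^+)^2$,
\[
w(\lambda)=q_1(\lambda)\,U_1(Z(\lambda),\lambda)+q_2(\lambda)\,U_2(Z(\lambda),\lambda)
\]
is a test function at $\zeta$. Let $\mathcal M$ be the mean of $\log|w|$ over $\bbS^1$. If $(q_1,q_2)(0)=(1,0)$, then $u(\zeta)\le2\mathcal M$. If $q_2(0)=1$, then $-u(\zeta)\le2\mathcal M$.
\end{lemma}

\begin{proof}
Put $\hat z(\lambda)=z(Z(\lambda),\lambda)$. Let $T(\lambda)$ be the transport matrix of \eqref{eq:ode} from $\hat z(0)$ to $\hat z(\lambda)$. It is holomorphic on $\bbD\setminus\{0\}$. For small $\lambda$ we may compute it along a straight segment in a local coordinate. The factor $\hat z(\lambda)-\hat z(0)$ then cancels the pole of $\xi$ at $\lambda=0$. Hence $T$ is holomorphic at $0$, and $T(0)$ is upper triangular and unipotent.

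Now $(U_1,U_2)(Z(\lambda),\lambda)=\Phi(\hat z(0),\lambda)P(\lambda)$, where $P=T\,\mathrm{diag}[p^{-1/2},p^{1/2}]$ and $p$ is evaluated along the disc. By \eqref{eq:phase}, $\kappa Z$ is bounded near $\bbS^1$. So Lemma \ref{lem:ode} shows that $P$ is bounded by a power of $|1-\lambda|^{-1}$, and its entries lie in $N^+$. By \eqref{eq:gauss}, the diagonal entries of the upper triangular matrix $B(0)P(0)$ have moduli $e^{u/2}$ and $e^{-u/2}$. The inequalities are \eqref{eq:poisson} at $\lambda=0$.
\end{proof}

\section{Completeness of irregular ends}\label{sec:complete}

In this section we determine the asymptotic behaviour of the metric, for both types at once.

\begin{theorem}\label{thm:complete}
At an irregular end, $u\to0$ as $r\to\infty$. Hence the end is complete and its metric is asymptotic to the flat metric $|Q|$. On discs of fixed intrinsic radius moving out along the end, $f$ converges smoothly, modulo rigid motions, to the cylinder of radius $1/4$, with the $s$-lines as rulings.
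\end{theorem}

\begin{proof}
It suffices to show that every sequence $\zeta_n\to\infty$ with $0\le\arg\zeta_n\le\pi$ has a subsequence along which $u\to0$. Let $Z_n$ be the discs \eqref{eq:disc}, and write the corresponding points $\zeta_1$ as $r_ne^{i\alpha_n}$. We may assume that $\alpha_n\to\alpha$ and that the terms $\varrho$ in \eqref{eq:phase} converge. For $\mu=e^{i\phi}$ we have
\[
\kappa Z_n=i\psi_n+\varrho_n,\qquad \psi_n=2r_n\sin(\alpha_n-\phi).
\]
We parametrise the $\lambda$-circle by $\mu$ in the half-circle $I=\{\cos(\alpha-\phi)>0\}$.

For all but at most two $\mu\in I$, the points $Z_n$ tend to $\infty$ in a fixed half-strip. So \eqref{eq:jost} applies. After absorbing the limits of $e^{\pm\varrho_n}$ into $y_\pm$, the test function of Lemma \ref{lem:disc} is
\begin{equation}\label{eq:w}
w=a(\mu)\,y_+e^{i\psi_n}+a(-\mu)\,y_-e^{-i\psi_n}+o(1)(|q_1|+|q_2|)
\end{equation}
almost everywhere on $I$, where $a(\mu)=q_1(\mu^2)+\kappa\,q_2(\mu^2)$. Here $y_\pm$ are measurable functions on $I$, independent of $n$, with $|y_\pm|\le C|\kappa|^{-C}$ and $|\det(y_+,y_-)|=1/(2|\kappa|)$.

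Let $a\in H^2$ be any function of $\mu$ with $a(0)=1$. Splitting it into even and odd parts shows that $a$ arises from a pair in $(N^+)^2$ with value $(1,0)$ at $0$. Likewise $\mu^{-1}a$ arises from a pair with $q_2(0)=1$. In both cases $|q_1|+|q_2|\le C|\kappa|^{-1}(|a(\mu)|+|a(-\mu)|)$ on the circle.

Let $y_-^\perp$ be the component of $y_-$ orthogonal to $y_+$. Define a weight on the whole $\mu$-circle by
\[
\Omega(\mu)=|y_+(\mu)|,\qquad \Omega(-\mu)=|y_-^\perp(\mu)|=\frac1{2|\kappa|\,|y_+(\mu)|}\qquad(\mu\in I).
\]
Both $\Omega$ and $1/\Omega$ are bounded by $C|\kappa|^{-C}$. Since $\log|\kappa|$ has mean zero, $\log\Omega$ has mean $-\frac12\log2$. Let $a_0$ be the outer function with $a_0(0)>0$ and $|a_0|=|\kappa|^N/(\sqrt2\,\Omega)$. Then $a_0(0)=1$. Put
\[
g(\mu)=-a_0(-\mu)\,\frac{\langle y_-,y_+\rangle}{|y_+|^2}\quad\text{on }I,\qquad g=0\quad\text{on }-I .
\]
We take $N$ so large that $a_0$ and $g$ are bounded.

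We claim that the $L^2$-distance from $ge^{-2i\psi_n}$ to $\mu H^2$ tends to zero. By density it is enough to check this with $g$ replaced by a smooth function compactly supported in $I$. For $l\ge0$, the phase $-2\psi_n+l\phi$ has derivative at least $cr_n+l$ on the support, and second derivative $O(r_n)$. Integration by parts bounds the Fourier coefficient of index $-l$ by $C/(r_n+l)$. The claim follows.

Let $g_n$ be the projection of $ge^{-2i\psi_n}$ to $\mu H^2$. Let $w_n$ be the test function given by $a=a_0+g_n$. By \eqref{eq:w},
\[
w_n-\bigl(a_0(\mu)\,y_+e^{i\psi_n}+a_0(-\mu)\,y_-^\perp e^{-i\psi_n}\bigr)\to0\quad\text{in measure on }I.
\]
The two vectors in the bracket are orthogonal, each of length $|\kappa|^N/\sqrt2$. So $|w_n|\to|\kappa|^N$ in measure. By Lemma \ref{lem:ode}, $|\kappa|^Cw_n$ is bounded in $L^2$, so the functions $\log^+|w_n|$ are uniformly integrable. Thus the mean of $\log|w_n|$ has upper limit at most the mean of $N\log|\kappa|$, which is $0$. Lemma \ref{lem:disc} gives $\limsup u(\zeta_n)\le0$.

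Now use $a=\mu^{-1}(a_0-g_n)$ instead. The factor $\mu^{-1}$ changes the relative sign of the two main terms in \eqref{eq:w}, so the same cancellation takes place. This gives $\limsup(-u(\zeta_n))\le0$.

Hence $u\to0$. By \eqref{eq:gauss} and interior elliptic estimates, all derivatives of $u$ tend to $0$ too. So both fundamental forms converge to those of the cylinder.
\end{proof}

\begin{corollary}\label{cor:legs}
Let $e$ be a unit vector, and suppose that $\liminf f\cdot e/s\ge1$ as $s\to+\infty$ along the line $\eta=s$, or along the line $\eta=R$. Then $f=se+o(r)$ for $0\le\arg\zeta\le\pi/2$. The corresponding statement, with $|s|$ for $s$, holds for $\pi/2\le\arg\zeta\le\pi$.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:complete}, $f$ is Lipschitz in $\zeta$, $|f_s|\to1$, and $f(\zeta+i\pi/2)-f(\zeta)\to0$. Hence $|f|\le s+o(s)$ on the real axis. Also, in any region $s\ge\epsilon r$, the values of $f$ at two points of one vertical line differ by $o(s)$. So $|f|\le s+o(s)$ on the given line, and the hypothesis forces $f=se+o(s)$ there. The same formula then holds throughout $s\ge\epsilon r$. In the rest of the quadrant the Lipschitz bound gives $|f-se|\le C\epsilon r+o(r)$. Let $\epsilon\to0$.
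\end{proof}

\section{Ends with diverging legs}

Consider an end of type I. At $\lambda=1$ we have $U_1''=(1+V)U_1$. Take $\kappa=1$, and let $y_\pm$ be the vectors of \eqref{eq:jost} for the half-strip around $\arg\zeta=\pi/2$. The scalar solution that decays along an adjacent leg is asymptotic to $e^{\mp\zeta}$ on the whole quadrant between that leg and the half-strip \cite[Chapter 6]{Olv}. Taking Wronskians with it shows that
\[
y_+=\lim_{s\to+\infty}e^{-s}U_1,\qquad y_-=\lim_{s\to-\infty}e^{s}U_1\qquad(\eta=0).
\]
So along the leg $\arg\zeta=l\pi$, the line spanned by the first column of $\Phi|_{\lambda=1}$ has a limit $e_l\in\bbC P^1=\bbS^2$. We call $e_l$ the \emph{asymptotic value} of the leg.

\begin{theorem}\label{thm:I}
At an end of type I, $e_l\ne e_{l+1}$ for all $l$, and
\[
f=|s|\,e_l+o(r)\qquad\text{for }|\arg\zeta-l\pi|\le\pi/2 .
\]
If $e_l\neq-e_{l+1}$ for all $l$, then $|f|\ge c\,(|s|+\sqrt{|\eta|})-C$ for some $c>0$. In particular the end is then proper.
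\end{theorem}

\begin{proof}
We work in $0\le\arg\zeta\le\pi$. The lines through $y_+$ and $y_-$ are $e_0$ and $e_1$, and they differ because $\det(y_+,y_-)\ne0$.

Take a sequence of points with $\eta\to\infty$, and put $\tau=|s|+\sqrt\eta$. Passing to a subsequence, let $s/\tau\to b_1$ and $\eta/4\tau^2\to b_2$. Then $|b_1|+2\sqrt{b_2}=1$. Put $\chi(\vartheta)=b_1\vartheta+b_2\vartheta^2$. By \eqref{eq:phase},
\[
\kappa Z=2i\eta\cos\tfrac\theta2-2is\sin\tfrac\theta2+\varrho=Z(1)-i\chi(\vartheta)+o(1),
\]
uniformly for bounded $\vartheta\in\bbC$. Here $\re Z(1)$ is bounded and $\im Z(1)\to\infty$. So \eqref{eq:jost} applies for all such $\vartheta$.

Let $\hat y_\pm$ be any multiples of $y_\pm$ with $|\hat y_++\hat y_-|=1$. Choose constants $q_1,q_2$, bounded along the sequence, with $(q_1\pm q_2)e^{\pm Z(1)}y_\pm=\hat y_\pm$. The test functions of Lemma \ref{lem:disc} then satisfy
\[
W_n\to W=\hat y_+e^{-i\chi}+\hat y_-e^{i\chi}\qquad\text{locally uniformly on }\bbC .
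\]
They are uniformly bounded on $\bbS^1$ by Lemma \ref{lem:ode}. Condition (c) of Lemma \ref{lem:height} holds with $v_n=W_n(0)/|W_n(0)|$, by the Cauchy estimates. Hence $\liminf f\cdot[v_n]/\tau\ge J(W)$.

First take the points on the line $\eta=s$, and $\hat y_-=0$. Then $W=\hat y_+e^{-i\vartheta}$ and $J(W)=1$. As $[v_n]\to e_0$ and $f=O(s)$, we get $\liminf f\cdot e_0/s\ge1$. On the line $\eta=-s$ we take $\hat y_+=0$ and argue in the same way. Corollary \ref{cor:legs} gives the asymptotic formula.

Now suppose that $e_0\ne-e_1$, that is, $\langle y_+,y_-\rangle\ne0$. Choose $\hat y_\pm$ of equal length with $\langle\hat y_+,\hat y_-\rangle>0$. Then $\langle W'(0),W(0)\rangle=0$, and
\[
|W|^2=1-4\langle\hat y_+,\hat y_-\rangle\sin^2\chi\qquad\text{on }\bbR .
\]
Since $\chi\not\equiv0$, we have $J(W)>0$. So every sequence with $\eta\to\infty$ has a subsequence along which $\liminf|f|/\tau>0$. For divergent sequences with $\eta$ bounded, the same follows from the asymptotic formula. This proves the lower bound.
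\end{proof}

\begin{remark}\label{rem:smyth}
Let $\xi=\off[\lambda^{-1}dz,\,P(z)\,dz]$ on $\bbC$, with $P\ne0$ a polynomial. There is one end, of type I, with $m=\deg P+4$. So every initial value gives a complete plane. Changing the initial value moves the $e_l$ by an arbitrary M\"obius transformation. So the plane is proper for an open dense set of values of $\Phi(0)|_{\lambda=1}$.

Smyth surfaces have $P=cz^n$ with $n\ge1$ and $\Phi(0)=\Id$. A rotation through $2\pi/(n+2)$ carries $e_l$ to $e_{l+1}$, so these vectors are not antipodal, and we recover the properness proved in \cite{TPF}. For $P=1$ and $\Phi(0)=\Id$ the surface is the universal cover of a cylinder. So the hypothesis $e_l\ne-e_{l+1}$ cannot be dropped.
\end{remark}

\section{Ends with parallel legs}

At an end of type II we may assume that $d\ge1$. Indeed, if $d=0$, then $\beta$ has a nonzero residue. The monodromy at $\lambda=1$ is then unipotent and nontrivial, contrary to \eqref{eq:closing}. If $d<0$, write $\beta=dg$ with $g$ vanishing at the puncture. The gauge $\bigl(\begin{smallmatrix}1/g&-1\\0&g\end{smallmatrix}\bigr)$ turns $\xi$ into $\off[\,tg^2\omega,\,dg/g^2\,]$ and changes the sign of $d$.

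With $d\ge1$ understood, let $v=v_0/|v_0|$, where $v_0$ is the constant second column of $\Phi|_{\lambda=1}$. We call $e=[v]$ the \emph{direction} of the end.

\begin{theorem}\label{thm:II}
Every end of type II is proper. More precisely, if $e$ is its direction, then for some $c>0$
\[
f\cdot e\ \ge\ c\,\bigl(|s|+\sqrt{|\eta|}\bigr)-C\qquad\text{and}\qquad f=|s|\,e+o(r).
\]
\end{theorem}

\begin{proof}
Since $f$ is Lipschitz in $\zeta$, we may move points by bounded amounts. So it suffices to consider divergent sequences with $\eta=R+\eta_1$ of the following two kinds:
\begin{enumerate}
\item[(A)] $\eta_1=0$;
\item[(B)] $\eta_1\to\infty$ and $2\eta_1\in\phi_0+\pi\mathbb Z$, with $\phi_0$ as in \eqref{eq:bessel}.
\end{enumerate}
Put $\tau=|s|+\sqrt{\eta_1}$. Pass to a subsequence with $s/\tau\to b_1$ and $\eta_1/4\tau^2\to b_2$, and put $\chi=b_1\vartheta+b_2\vartheta^2$. We show that $\liminf f\cdot e/\tau$ is at least $1$ in case (A), and positive in case (B). This gives the lower bound. By Corollary \ref{cor:legs}, case (A) also gives the asymptotic formula.

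Let $n_0=|v_0|\,j(2\eta_1)$, so that $|n_0|$ is comparable to $(1+2\eta_1)^{1/2-\nu}$. Along the disc \eqref{eq:disc} we have $k=i\kappa=2\sin\frac\theta2$ and $\mu k=i(1-\lambda)$. Evaluate along this disc the functions
\[
w=\frac{Y_2}{n_0},\qquad \widetilde w=\frac{\mu\,Y_2'}{k\,n_0}=-\frac{i(1-\lambda)\,Y_1}{p\,n_0}.
\]
Both are test functions by Lemma \ref{lem:disc}, since $p^{-1/2}$ is bounded by a power of $|1-\lambda|^{-1}$ along the disc. Let $W_n,\widetilde W_n$ be their magnifications. The variable $X=kZ$ of Lemma \ref{lem:bessel} is
\[
X=k(s+iR)-2\eta_1\cos\tfrac\theta2 .
\]
For bounded $\vartheta$ this equals $-2\eta_1+\chi(\vartheta)+o(1)$. For real $\vartheta$ we have $|\im X|\le2R$ and $|X+2\eta_1|\le C(1+|\vartheta|)^2$. So $\mathcal E/|n_0|\le C(1+|\vartheta|)^C$ on $\bbR$. By Lemma \ref{lem:bessel}(1), both $W_n$ and $\widetilde W_n$ satisfy condition (b) of Lemma \ref{lem:height}.

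\emph{Case (A).} The disc is constant and $b_1=\pm1$. The function $W_n$ is holomorphic near $\vartheta=0$, and $W_n(0)=v$. By Lemma \ref{lem:bessel}(3), $W_n\to j(\vartheta)v$ locally uniformly on $\bbC$. So (a) and (c) hold with $v_n=v$. The function $j$ has exponential type $1$, no zeros in $\bbH$, polynomial growth on $\bbR$, and $y^{-1}\log j(iy)\to1$ as $y\to\infty$. Its Nevanlinna factorisation therefore reads
\[
\log|j(iy)|=y+\calP[\log|j|](iy).
\]
Dividing by $y$ and letting $y\downarrow0$ gives $J(jv)=1$, as required.

\emph{Case (B).} By Lemma \ref{lem:bessel}(3) and \eqref{eq:bessel},
\[
W_n\to(\cos\chi)\,v,\qquad \widetilde W_n\to-(\sin\chi)\,v,
\]
uniformly on bounded subsets of $\bbH$. Since $\chi\not\equiv0$,
\[
J\bigl((\cos\chi)v\bigr)=-\frac1\pi\int\frac{\log|\cos\chi|}{\vartheta^2}\,d\vartheta>0 .
\]
It remains to obtain condition (c), with $v_n=v$. Put $\epsilon_n=\det(v,W_n)$ and $\tilde\epsilon_n=\det(v,\widetilde W_n)$. By Lemma \ref{lem:bessel}(2), both are $O(|k|^\gamma)$ on $D_1$, where $|k|$ is comparable to $|\vartheta|/\tau$. If $2\nu\ge1$, then $\gamma=1$ and we are done.

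Let $2\nu<1$, so that $\gamma=2\nu$. We correct $W_n$ very close to $\vartheta=0$. On $D_1$, $|Z|$ is comparable to $\eta_1/|k|$. So by \eqref{eq:p},
\[
\langle W_n,v\rangle\,\tilde\epsilon_n-\langle\widetilde W_n,v\rangle\,\epsilon_n=\det(W_n,\widetilde W_n)=\frac{i(1-\lambda)}{p\,n_0^2}
\]
has modulus comparable to $|k|^{2\nu}$. For small $a$ and large $n$, $\langle\widetilde W_n,v\rangle$ is small on $D_{2a}$. Therefore $|\tilde\epsilon_n|\ge c|k|^{2\nu}$ on $D_{2a}$, and the holomorphic functions $h_n=\epsilon_n/\tilde\epsilon_n$ are uniformly bounded there.

Let $\varsigma$ be a smooth function equal to $1$ for $|\vartheta|\le a$ and supported in $|\vartheta|<2a$. Let $T_n$ be the Cauchy--Green transform of the function equal to $h_n\bar\partial\varsigma$ on $\bbH$ and to $0$ elsewhere. The $T_n$ are uniformly bounded on $\bbC$ and holomorphic for $|\vartheta|<a$. So the functions $H_n=\varsigma h_n-T_n+T_n(0)$ are holomorphic and uniformly bounded on $\bbH$, and $|H_n-h_n|\le C|\vartheta|$ on $D_{a/2}$. With $\delta_n=\tau^{-2\nu}$, put
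\[
W_n^\sharp=W_n-\frac{i\delta_n}{\vartheta+i\delta_n}\,H_n\widetilde W_n .
\]
This is again a magnified test function, and it satisfies (b). On bounded sets the correction is at most $C\min(1,\delta_n/|\vartheta|)\,(|\vartheta|+o(1))$, which tends to zero uniformly. So (a) holds with the same limit. Finally, on $D_{a/2}$,
\[
\det(v,W_n^\sharp)=\tilde\epsilon_n\Bigl(h_n-H_n+\frac{\vartheta}{\vartheta+i\delta_n}H_n\Bigr)=O(\delta_n)\,O(|\vartheta|/\delta_n)=O(|\vartheta|).
\]
On the rest of $D_1$, (c) follows from boundedness. Lemma \ref{lem:height}, applied to $W_n^\sharp$, completes the proof.
\end{proof}

We apply this to the two families of \cite{KKRS}, in which $t=\lambda^{-1}(1-\lambda)^2$ and $c\ne0$ is a small real number. The first family lives on $w^2=z(1-z^n)$, with $n\ge2$ even, and has potential
\[
\xi=\off[\,c\,t\,dz/w,\ d(z^{n-1}w)\,].
\]
The second lives on a square torus punctured at two points $\pm z_*$, and has potential
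\[
\xi=\off\bigl[\,c\,t\,dz,\ \bigl(\wp''''(z+z_*)+\wp''''(z-z_*)\bigr)dz\,\bigr].
\]
Theorems 3.1 and 4.1 of \cite{KKRS} provide initial values for which \eqref{eq:closing} holds. Their entries are fourth roots of quotients of monodromy entries that are positive on $\bbS^1$, so they are holomorphic on $\bbS^1$.

\begin{corollary}\label{cor:KKRS}
The surfaces of both families are complete and properly immersed, have bounded curvature, and lie in half-spaces. None of their ends is asymptotic to a Smyth surface, even in the following weak sense: there is no bi-Lipschitz map $\iota$ from the end onto the end of a Smyth surface $f_S$, of any size and position, such that $f-f_S\circ\iota=o(r)$.
\end{corollary}

\begin{proof}
All the ends are of type II. In the first family $m=2n+2$ and $d=3n-1$. In the second $m=6$ and $d=5$. The second column of $\Phi|_{\lambda=1}$ is constant on the whole surface, so all ends have the same direction $e$. Theorems \ref{thm:complete} and \ref{thm:II} give the first sentence.

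On both surfaces $r$ is comparable to intrinsic distance. If $\iota$ existed, then $f_S$ would stay within $o(r)$ of the ray $\bbR^+e$. By Theorem \ref{thm:I}, all its legs would have direction $e$. But consecutive legs have different directions.
\end{proof}

\begin{remark}
The end of a surface in the first family does have $2n$ legs, and up to scale it has the same asymptotic metric as a $2n$-legged Smyth surface. The two differ only to first order in space.
\end{remark}

\section{Properly immersed \cmc\ surfaces of any finite conformal type}\label{sec:exist}

We now show that ends of type II occur on every finitely punctured compact Riemann surface. For minimal surfaces of finite total curvature, existence in every such conformal type is due to Pirola \cite{Pir}.

\begin{theorem}\label{thm:exist}
Let $\overline\Sigma$ be a compact Riemann surface, $E\subset\overline\Sigma$ a nonempty finite set, and $\Sigma=\overline\Sigma\setminus E$. For any sufficiently large integers $m_P$, $P\in E$, there is a conformal \cmc\ immersion $f:\Sigma\to\bbR^3$ such that
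\begin{enumerate}
\item each $P\in E$ is an end of type II, where the Hopf differential has a pole of order $m_P$;
\item $f$ is complete, with bounded curvature and quadratic intrinsic area growth;
\item for some unit vector $e$, the height $f\cdot e$ is proper and bounded below.
\end{enumerate}
In particular, $f$ is a proper immersion into a half-space.
\end{theorem}

\begin{proof}
Fix a square root of the canonical bundle of $\overline\Sigma$. Let $\calS$ be the space of its meromorphic sections that are holomorphic on $\Sigma$. By Riemann--Roch, $\calS$ contains sections with any sufficiently large pole orders at the points of $E$. Let $\Gamma$ be a bouquet of smooth loops $\gamma_1,\dots,\gamma_b$ onto which $\Sigma$ deformation retracts. Write $\Per$ for the vector of periods of a $1$-form over these loops.

We use the Runge--Mergelyan theorem in the following form (see \cite[Chapter 1]{AFL}). On the union of $\Gamma$ and a finite subset of $\Sigma$, every continuous function is a uniform limit of meromorphic functions on $\overline\Sigma$ with poles only in $E$. Dividing by an element of $\calS$ without zeros on this union, we get the same statement for sections and $\calS$.

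We first construct spinor data with good periods, by the method of period dominating families \cite{AFL}. Choose $0\ne\sigma_1\in\calS$. By approximation there is a $b$-dimensional subspace $\calS_1\subset\calS$ on which $\varphi\mapsto\Per(\sigma_1\varphi)$ is an isomorphism onto $\bbC^b$. This persists if we add a small section to $\sigma_1$. So we may assume that $\sigma_1$ has a pole at each $P\in E$, of order $N_P$ greater than those occurring in $\calS_1$. Move $\Gamma$ slightly so that it avoids the finite set $\mathcal Z$ of zeros of $\sigma_1$.

On each $\gamma_i$ choose an open arc that meets no other loop. On the continuous functions $\phi$ compactly supported in this arc, the quadratic form $\int\phi^2\sigma_1^2$ is nondegenerate. So it is not identically zero on the hyperplane $\int\phi\,\sigma_1^2=0$, and it takes every complex value at some nonzero vector of that hyperplane. Hence there is a continuous section $\sigma^0=\phi\,\sigma_1$ on $\Gamma$, with $\phi$ nonconstant on each arc, such that $\sigma=\sigma^0$ satisfies
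\begin{equation}\label{eq:periods}
\Per(\sigma_1\sigma)=0,\qquad \Per(\sigma^2)=\overline{\Per(\sigma_1^2)} .
\end{equation}
Extend $\sigma^0$ to $\mathcal Z$ by nonzero values. The $2b$ components of $\varphi\mapsto(\Per(\sigma_1\varphi),\Per(\sigma^0\varphi))$ are linearly independent on continuous sections. So this map is an isomorphism on some $2b$-dimensional subspace $\calS_2\subset\calS$.

By the inverse function theorem, any section close to $\sigma^0$ on $\Gamma$ can be made to satisfy \eqref{eq:periods} by adding a small element of $\calS_2$. Approximate $\sigma^0$ on $\Gamma\cup\mathcal Z$ by an element of $\calS$. Add a small section with poles of order $m_P-N_P-1$, where the $m_P$ are so large that these orders exceed all that have occurred so far. Then correct the periods. We obtain $\sigma_2\in\calS$ that satisfies \eqref{eq:periods}, has these pole orders, and has no common zero with $\sigma_1$ on $\Sigma$.

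For $x=(\varphi_1,\varphi_2)\in\calS_1\oplus\calS_2$ put $s_i=\sigma_i+\varphi_i$ and
\[
A(x)=\begin{pmatrix}-s_1s_2&s_1^2\\-s_2^2&s_1s_2\end{pmatrix}.
\]
For small $x$ this is a nilpotent holomorphic $1$-form without zeros on $\Sigma$, and the pole orders of $s_1,s_2$ do not depend on $x$. By \eqref{eq:periods}, $\Per A(0)\in\mathfrak{su}_2^b$. The derivative $D$ of $\Per A(x)$ at $x=0$ is block triangular with invertible diagonal blocks. So it is an isomorphism onto $\mathfrak{sl}_2(\bbC)^b$.

Now we solve the monodromy problem. For small $h\in\bbC$, solve $d\Phi=\Phi\,hA(x)$ with $\Phi=\Id$ at the base point. The monodromies are $\exp(hL_i(h,x))$, where $L=(L_1,\dots,L_b)$ is holomorphic near $(0,0)$ and $L(0,x)=\Per A(x)$. Let $\mathcal A$ be the Banach algebra of Laurent series $\sum a_l\lambda^l$ with $\sum2^{|l|}|a_l|<\infty$, and let $\mathcal A_+$ be its subalgebra of power series. For a matrix $N$ over $\mathcal A$, put $N^*(\lambda)=\overline{N(1/\bar\lambda)}{}^{\,T}$. With $t=\lambda^{-1}(1-\lambda)^2$, consider the real analytic map
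\[
(\varepsilon,x)\mapsto L(\varepsilon t,x)+L(\varepsilon t,x)^*
\]
from a neighbourhood of $0$ in $\bbR\times\bigl((\calS_1\oplus\calS_2)\otimes\mathcal A_+\bigr)$ to the $b$-tuples $N$ of trace-free matrices with $N=N^*$. It vanishes at the origin. Its derivative in $x$ there is $x\mapsto Dx+(Dx)^*$, which has the bounded right inverse $N\mapsto D^{-1}(\frac12N_0+\sum_{l>0}N_l\lambda^l)$. By the implicit function theorem, for small $\varepsilon>0$ the map has a small zero $x_\varepsilon(\lambda)$.

Put $\xi=\varepsilon t\,A(x_\varepsilon(\lambda))$, with initial value $\Id$. This is a potential on $\Sigma$. Its monodromy is unitary on $\bbS^1$, because $t$ is real there. The other two conditions in \eqref{eq:closing} hold because $t$ has a double zero at $\lambda=1$. So we obtain a conformal \cmc\ immersion $f$ of $\Sigma$.

Near $P\in E$, put $g=s_2/s_1$. The gauge $\bigl(\begin{smallmatrix}1&0\\ g&1\end{smallmatrix}\bigr)$ turns $\xi$ into $\off[\,\varepsilon t\,s_1^2,\ dg\,]$. This is an end of type II with $d=m_P-2N_P-1\ge1$ and $m=m_P$. Since $\Phi|_{\lambda=1}=\Id$, every end has $v_0=(0,1)$, so all ends have the same direction $e$. Theorems \ref{thm:complete} and \ref{thm:II} give (2) and (3).
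\end{proof}

\begin{remark}
By the lower bound in Theorem \ref{thm:II}, the area of these surfaces, and of those in Corollary \ref{cor:KKRS}, grows at most cubically in balls of $\bbR^3$.
\end{remark}

\section{Open problems}

\begin{enumerate}
\item Which ends of type I with $e_l=-e_{l+1}$ for some $l$ are proper?
\item Between two legs, where $|s|$ is not much larger than $\sqrt{|\eta|}$, we have obtained only a lower bound for $|f|$ and the estimate $f=o(r)$. What is the shape of the surface there? Is the asymptotic cone of an end of type II a single ray?
\item Is there an intrinsic condition, playing the role of finite total curvature, that characterises the complete \cmc\ ends arising from irregular singularities?
\end{enumerate}

\end{document}
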